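\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{On sets with few inequidistributed directions in finite affine planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point set in a finite affine plane is inequidistributed from a direction if the lines of that parallel class do not all meet it equally often.
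Adriaensen, Csajb\'ok and Weiner classified the sets with exactly three such directions in translation planes.
We prove that in a translation plane of characteristic $p$, their examples and the unions of parallel lines are the only sets with at most $cp/\log p$ such directions, where $c>0$ is an absolute constant.
This range is optimal up to the logarithmic factor.
It was previously known up to order $\sqrt p/\log p$, and only in $\AG(2,p)$.

For sets of small density $\alpha$, other than unions of parallel lines, we obtain the asymptotically sharp lower bound $\frac{p+3}2-2\alpha p$.
The main tool is an estimate for exponential sums that applies far beyond the range of Weil's bound.
We also classify the sets with three inequidistributed directions in every finite affine plane.
\end{abstract}

\section{Introduction}

\subsection{Previous work}

Let $A_q$ be an affine plane of order $q$, not necessarily Desarguesian.
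Its $q+1$ parallel classes are called \emph{directions}.
For a set $S$ of points, we write $\mu_S$ for its characteristic function and call $\alpha=|S|/q^2$ its \emph{density}.
Throughout, $p$ is a prime and logarithms are natural.

\begin{df}
 A point set $S$ is \emph{equidistributed} from a direction $(d)$ if every line with direction $(d)$ contains $|S|/q$ points of $S$.
 Otherwise it is \emph{inequidistributed} from $(d)$.
\end{df}

When $|S|=q$, the inequidistributed directions are the directions determined by $S$.
By the theorem of R\'edei and Megyesi \cite{Redei}, a set of $p$ points in $\AG(2,p)$ is a line or has at least $\frac{p+3}2$ of them.
For odd $p$, the graph of $x\mapsto x^{(p+1)/2}$ attains this bound, see \cite{LS}.

Ghidelli \cite{Ghidelli} considered larger sets.
He showed that a set of $np$ points in $\AG(2,p)$ is a union of parallel lines or has at least $\frac{p+n+2}{n+1}$ inequidistributed directions, and asked whether $\frac{p+3}2$ is again a lower bound.
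Kiss and Somlai \cite{KS} showed that it is not: they found sets with only three such directions, and classified them.
Their theorem was recently extended as follows.
Here $\Tr:\FF_q\to\FF_p$ is the absolute trace, and $\FF_p$ is ordered as $0<1<\dots<p-1$.

\begin{thm}[{\cite[Theorem 1.10 and Corollary 4.11]{ACW}}]
 \label{Thm:ACW}
 Up to affine equivalence, a point set of $\AG(2,q)$ with exactly three inequidistributed directions consists of $L=\{(x,y):\Tr(x)<\Tr(y)\}$ and some parallel lines disjoint from $L$.
 The same holds in a translation plane of order $q$, once the three parallel classes are identified with parallel classes of $\AG(2,q)$.
\end{thm}

Answering a question from \cite{ASW}, Ghidelli, Kiss and Somlai proved that in Desarguesian planes of prime order there is a gap after three.

\begin{thm}[{\cite[Theorem 1.3]{GKS}}]
 \label{Thm:GKS}
 If $4\leq k\leq\frac18\frac{\sqrt p}{2+\log p}$, then no point set of $\AG(2,p)$ has exactly $k$ inequidistributed directions.
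\end{thm}

Small primes are exceptional.
Wang \cite{Wang} showed that for $p\geq5$, the value $k=4$ occurs in $\AG(2,p)$ precisely when $p\leq17$.

The proof of Theorem \ref{Thm:GKS} rests on Weil's bound \cite{Weil}.
For $f\in\FF_p[X]$, put
\[
 \beta(f)=\Big|\frac1p\sum_{x\in\FF_p}e^{2\pi if(x)/p}\Big|.
\]
If $f$ has degree $r$ with $1\leq r<p$, then Weil's bound reads
\begin{equation}
 \label{Eq:Weil}
 \beta(f)\leq(r-1)/\sqrt p.
\end{equation}
It gives no information once $r\geq\sqrt p+1$.
In that range, the best estimates for arbitrary $f$ that we know of have the shape $\beta(f)\leq1-c/r^2$, see \cite[Theorem 5.1]{CKOSW}.

\subsection{Main results}

Our main theorem extends the gap to all translation planes, and to almost the largest possible range.

\begin{thm}
 \label{Thm:Gap}
 There is an absolute constant $c>0$ such that, if $4\leq k\leq cp/\log p$, then no point set in a translation plane of order $p^h$ has exactly $k$ inequidistributed directions.
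\end{thm}

Thus the hypothesis of Theorem \ref{Thm:ACW} can be weakened considerably.

\begin{crl}
 \label{Crl:Class}
 In a translation plane of order $p^h$, every point set with at most $cp/\log p$ inequidistributed directions is a union of parallel lines or one of the sets in Theorem \ref{Thm:ACW}.
\end{crl}

For $p\geq5$ and every $h$, the value $k=\frac{p+3}2$ occurs in $\AG(2,p^h)$, see Remark \ref{Rmk:Sharp}.
So the range in Theorem \ref{Thm:Gap} is optimal up to a factor $O(\log p)$.
We have not been able to remove this factor in general.
For sparse sets we can, and we also find the correct leading constant.

\begin{thm}
 \label{Thm:Sparse}
 Let $S$ be a point set of density $\alpha$ in a translation plane of order $p^h$, with exactly $k$ inequidistributed directions.
 If $S$ is not a union of parallel lines, then
 \[
  k(p+3-2k)\leq\alpha(1-\alpha)p^2.
 \]
 If moreover $\alpha\leq10^{-9}$, then $k\geq\frac{p+3}2-2\alpha p$.
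\end{thm}

For a set of $np$ points in $\AG(2,p)$ with $n\leq10^{-9}p$, the last bound is $\frac{p+3}2-2n$.
Hence Ghidelli's question has an asymptotically positive answer for sets of size $np=o(p^2)$.

\bigskip

In Section \ref{Sec:Variance}, we reduce both theorems to a problem about one polynomial over $\FF_p$.
In Section \ref{Sec:Sums}, we prove the following estimates, which take the place of Weil's bound.
They are applied in Section \ref{Sec:Few}.

\begin{thm}
 \label{Thm:Sums}
 Let $f\in\FF_p[X]$ have degree $r$ with $1\leq r<p$.
 \begin{enumerate}
  \item If $r\leq10^{-7}p$, then $\beta(f)\leq1-10^{-7}/r$.
  \item For an absolute constant $C$, we have $\beta(f)\leq\big(Cr\log p/p\big)^{1/(210r)}$.
 \end{enumerate}
\end{thm}

In Section \ref{Sec:Three}, we remove the assumption on the plane from Theorem \ref{Thm:ACW}.

\begin{df}
 Let $D$ be a set of three directions of $A_q$, and let $m\geq2$.
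 An \emph{$m$-labelling} $\lambda$ of $D$ gives each line with direction in $D$ a label from $\{0,\dots,m-1\}$, such that every label occurs in each of the three classes, and the three labels at any point add up to $-1$ modulo $m$.
 This sum is $m-1$ or $2m-1$.
 We denote by $L_\lambda$ the set of points where it is $2m-1$.
\end{df}

\begin{thm}
 \label{Thm:Three}
 Let $D$ be a set of three directions in any finite affine plane.
 A point set is inequidistributed from exactly the directions in $D$ if and only if, for some $m$-labelling $\lambda$ of $D$, it is the union of $L_\lambda$ and a possibly empty family of parallel lines disjoint from $L_\lambda$.
\end{thm}

\section{Equidistribution and polynomials of small variance}
\label{Sec:Variance}

This section adapts the second-moment strategy of \cite[Section 6]{GKS} and the degree bound of \cite[Proposition 3.1]{KS} to translation planes.
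The mean $\EE$ and variance $\Var$ of a function on a finite set refer to the uniform distribution.

Let $S$ be a point set of density $\alpha$ in $A_q$, and let $D$ be its set of inequidistributed directions.
For a point $P$ and a direction $(d)$, put $\delta_d(P)=|S\cap\ell|/q$, where $\ell$ is the line through $P$ with direction $(d)$.

\begin{lm}
 \label{Lm:Identity}
 In any finite affine plane,
 \begin{equation}
  \label{Eq:Identity}
  \mu_S-\alpha=\sum_{(d)\in D}(\delta_d-\alpha)
  \qquad\text{and}\qquad
  \sum_{(d)\in D}\Var\delta_d=\alpha(1-\alpha).
 \end{equation}
\end{lm}

\begin{proof}
 The $q+1$ lines through $P$ have $|S|+q\mu_S(P)$ incidences with $S$ in total.
 Divide by $q$ and use that $\delta_d=\alpha$ for $(d)\notin D$ to obtain the first identity.
 The lines in two different directions through a uniformly random point are independent.
 Taking variances therefore gives the second identity.
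\end{proof}

By the \emph{degree} of a function $F:\FF_p\to\ZZ$, we mean the degree of the polynomial $f$ with $\deg f<p$ that represents $F$ modulo $p$.
We put $\beta(F)=\beta(f)$.
Since $1-\cos x\leq x^2/2$,
\begin{equation}
 \label{Eq:BetaVar}
 1-\beta(F)\leq1-\EE\cos\frac{2\pi(F-\EE F)}p\leq\frac{2\pi^2\Var F}{p^2}.
\end{equation}

\begin{prop}
 \label{Prop:Reduction}
 Let $S$ be a point set of density $\alpha$ in a translation plane of order $p^h$, with exactly $k\leq p+1$ inequidistributed directions.
 If $S$ is not a union of parallel lines, then there is a function $F:\FF_p\to\ZZ$ of degree $r$ such that
 \[
  1\leq r\leq k-2\qquad\text{and}\qquad\Var F\leq\alpha(1-\alpha)p^2/k.
 \]
\end{prop}

\begin{proof}
 By \cite{BB}, we may take $V=\FF_p^{2h}$ as the point set, the lines with direction $(d)$ being the cosets of a subspace $U_d$, with $V=U_d\oplus U_{d'}$ whenever $(d)\neq(d')$.
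 As $\mu_S$ is not constant, \eqref{Eq:Identity} shows that $k\geq1$ and that some $(d)\in D$ satisfies $\Var\delta_d\leq\alpha(1-\alpha)/k$.
 Let $g:V\to\RR/\ZZ$ be the reduction of $\delta_d$ modulo 1.
 If $g$ were constant, the non-constant function $\delta_d$ would only take the values 0 and 1, and $S$ would be a union of parallel lines.
 So $g$ is not constant, and $k\geq2$ by \eqref{Eq:Identity}.

 Write $\Delta_vg(P)=g(P+v)-g(P)$, and let $(d_1),\dots,(d_{k-1})$ be the other directions in $D$.
 Given $v_1,\dots,v_{k-1}\in V$, choose $w_i\in U_{d_i}$ with $w_i-v_i\in U_d$.
 The operator $\Delta_{w_i}$ annihilates $\delta_{d_i}$.
 Reading the first identity in \eqref{Eq:Identity} modulo 1, we find
 \[
  \Delta_{v_1}\cdots\Delta_{v_{k-1}}g=\Delta_{w_1}\cdots\Delta_{w_{k-1}}g=0.
 \]
 Let $r$ be the largest integer for which some $r$-fold difference of $g$ is non-zero.
 Then $1\leq r\leq k-2<p$.
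 Each $r$-fold difference is a constant $B(v_1,\dots,v_r)$.
 The map $B$ is symmetric, and it is additive in each argument because $\Delta_{v+w}=\Delta_v+\Delta_w+\Delta_v\Delta_w$.
 Hence it is a non-zero symmetric multilinear form with values in $\frac1p\ZZ/\ZZ\cong\FF_p$.
 As $r<p$, polarisation gives a vector $v$ with $B(v,\dots,v)\neq0$.

 From $(1+\Delta_v)^p=1$ and $\Delta_v^pg=0$, we get $\sum_{j=1}^{p-1}\binom pj\Delta_v^{i+j-1}g=0$ for all $i\geq1$.
 Downward induction on $i$ then shows that $p\Delta_v^ig=0$ for all $i\geq1$.
 Moreover,
 \[
  g(P+tv)-g(P)=\sum_{j=1}^r\binom tj\Delta_v^jg(P),
 \]
 and $\Delta_v^rg(P)=B(v,\dots,v)\neq0$.
 So for every $P$, the function $F_P(t)=p(\delta_d(P+tv)-\delta_d(P))$ is integer-valued and has degree exactly $r$.
 By the law of total variance, the average of $\Var F_P$ over $P$ is at most $p^2\Var\delta_d$.
 Take $F=F_P$ with minimal variance.
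\end{proof}

\section{Polynomials of large degree}
\label{Sec:Sums}

In this section, we prove Theorem \ref{Thm:Sums} and one further variance bound.
We compose $f$ with random polynomials.
By interpolation, a uniformly random polynomial of degree less than $N\leq p$ takes independent uniform values at any $N$ distinct points.

Write $\beta=\beta(f)$.
Choose a complex number $\omega$ with $|\omega|=1$ such that
\[
 \phi(y)=\omega e^{2\pi if(y)/p}
\]
has mean $\beta$.
Since $f$ is not constant as a function, $\beta<1$.

\subsection{A moment argument}

The proof below uses the standard fact that bounded independence suffices for product tests of small total variance, see e.g.\ \cite{GKM}.
It is also close in spirit to Venkov's moment argument for lattices \cite{Venkov}.

\bigskip

\noindent{\bf Theorem \ref{Thm:Sums} (1).}
{\it If $1\leq r\leq10^{-7}p$, then $\beta\leq1-10^{-7}/r$.}

\begin{proof}
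 Put $t=p(1-\beta)>0$.
 Write $\phi=e^{i\theta}$ with $|\theta|\leq\pi$, and put $\xi=\theta-\EE\theta$.
 Then $|\xi|\leq2\pi$.
 As $1-\cos\theta\geq2\theta^2/\pi^2$, we also have $\EE\xi^2\leq5(1-\beta)$.

 Let $N$ be the largest even integer with $Nr\leq p-1$, so that $N\geq p/r-3$.
 Let $u$ be a uniformly random polynomial of degree less than $N$, and put $Y=\sum_{x\in\FF_p}\xi(u(x))$.
 Since $f\circ u$ has degree less than $p-1$, we have $\sum_xf(u(x))=0$ in $\FF_p$.
 Thus $e^{iY}$ does not depend on $u$, and $|\EE e^{iY}|=1$.

 Let $Y'$ be the sum of the values of $\xi$ at $p$ independent uniform points.
 Then $|\EE e^{iY'}|=\beta^p\leq e^{-t}$, while $Y$ and $Y'$ have the same moments up to order $N$.
 By Taylor's theorem,
 \[
  1-e^{-t}\leq\big|\EE e^{iY}-\EE e^{iY'}\big|\leq\frac{2\,\EE(Y')^N}{N!}\leq2^{1-N}\big(\EE\cosh(2Y')-1\big).
 \]
 With $A=10e^{4\pi}$, we have $\EE e^{\pm2\xi}\leq1+2e^{4\pi}\EE\xi^2\leq e^{A(1-\beta)}$, and so $\EE\cosh(2Y')\leq e^{At}$.
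 Using $1-e^{-t}\geq te^{-t}$ and $e^{At}-1\leq Ate^{At}$, we obtain $2^{N-1}\leq Ae^{(A+1)t}$.
 Therefore
 \[
  (A+1)t\geq(p/r-4)\log2-\log A\geq\frac p{2r}.
 \]
 The claim follows because $2(A+1)<10^7$.
\end{proof}

\subsection{An entropy argument}

Part (1) has the order of magnitude needed for Theorem \ref{Thm:Gap}, but its constant is too small.
To gain an arbitrarily large factor, we consider a sum $f\circ u_1+\dots+f\circ u_s$ with random cubic polynomials $u_j$.
If $\beta$ is too close to 1, a correlation test extracts information of order $\log p$ about each $u_j$ from this sum.
For $s=21r$, this is more than a polynomial of degree $3r$ can hold.
The test is modelled on single-user decoding for a multiple-access channel.

We write $H$ for entropy and $I$ for mutual information, and use two standard facts, see \cite[Chapter 2]{CT}.
\begin{itemize}
 \item[(a)] If $u_1,\dots,u_s$ are independent, then $\sum_jI(u_j;\Phi)\leq H(\Phi)$ for any random variable $\Phi$.
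 \item[(b)] If an event has probability $a$ under the joint law of $(u,\Phi)$ and probability $a'$ under the product of the marginals, then $I(u;\Phi)\geq a\log(1/a')-\log2$.
\end{itemize}
We also need a tail bound.

\begin{lm}
 \label{Lm:Tail}
 Let $\zeta_1,\dots,\zeta_n$ be 4-wise independent real random variables with mean 0, such that $|\zeta_x|\leq4$ and $\sum_x\EE\zeta_x^2\leq v$.
 Then $\Pr(|\sum_x\zeta_x|>b)\leq16v^2/b^4$ for all $b\geq8$.
\end{lm}

\begin{proof}
 Write $(\sum_x\zeta_x)^2=U+W$ with $U=\sum_x\zeta_x^2$ and $W=\sum_{x\neq y}\zeta_x\zeta_y$.
 We have $\EE W^2\leq2v^2$, so $\Pr(W>b^2/2)\leq8v^2/b^4$.
 If $U>b^2/2\geq32$, then
 \[
  \sum_{x\neq y}\zeta_x^2\zeta_y^2\geq U^2-16U\geq U^2/2>b^4/8.
 \]
 The left-hand side has mean at most $v^2$, so $\Pr(U>b^2/2)\leq8v^2/b^4$ as well.
\end{proof}

\noindent{\bf Theorem \ref{Thm:Sums} (2).}
{\it For an absolute constant $C$, we have $\beta\leq(Cr\log p/p)^{1/(210r)}$.}

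\begin{proof}
 Take $C\geq24\cdot10^7$ and put $\eta=Cr\log p/p$.
 We may assume that $\eta<1$.
 Then part (1) applies, and by choosing $C$ large we may also assume that $p$ is large.
 Put
 \[
  \psi=\phi-\beta,\qquad\rho=\EE|\psi|^2=1-\beta^2,\qquad s=21r,\qquad\gamma=\beta^{s-1}.
 \]
 We will show that the inequalities
 \begin{equation}
  \label{Eq:Assume}
  \gamma^2\geq p^{-1/5}\qquad\text{and}\qquad\gamma^2p\rho\geq24\log p
 \end{equation}
 cannot both hold.
 This suffices: part (1) gives $\rho\geq10^{-7}/r$, so that $\beta^{42r}\leq\gamma^2\leq\max\{p^{-1/5},\eta\}\leq\eta^{1/5}$.

 Suppose then that \eqref{Eq:Assume} holds.
 Put $\tau=\gamma p\rho/2$ and $b=\tau/\log p$.
 The second inequality in \eqref{Eq:Assume} gives
 \begin{equation}
  \label{Eq:Tau}
  \tau^2\geq6p\rho\log p\qquad\text{and}\qquad b\geq12.
 \end{equation}
 Let $u_0,u_1,\dots,u_s$ be independent uniformly random polynomials of degree at most 3.
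 Define $\Phi_j(x)=\prod_{i=1}^j\phi(u_i(x))$, with $\Phi_0=1$, and put $\Phi=\Phi_s$.
 The function $\Phi$ is determined by the polynomial $\sum_{i=1}^sf\circ u_i$, which has degree at most $3r$.
 Hence
 \begin{equation}
  \label{Eq:Entropy}
  H(\Phi)\leq(3r+1)\log p\leq4r\log p.
 \end{equation}
 For a polynomial $u$, define the score
 \[
  Z(\Phi,u)=\re\sum_{x\in\FF_p}(\Phi(x)-\beta^s)\,\overline{\psi(u(x))}.
 \]

 \emph{Step 1: each of $u_1,\dots,u_s$ tends to have a high score.}
 Let $1\leq j\leq s$.
 The $p$ terms of $Z(\Phi,u_j)$ are pairwise independent.
 Each has mean $\beta^{s-1}\EE(\phi\overline\psi)=\gamma\rho$ and second moment at most $4\rho$.
 So $Z(\Phi,u_j)$ has mean $2\tau$, and by Chebyshev's inequality and \eqref{Eq:Tau},
 \begin{equation}
  \label{Eq:True}
  \Pr\big(Z(\Phi,u_j)\geq\tau\big)\geq1-4p\rho/\tau^2\geq1/2.
 \end{equation}

 \emph{Step 2: the polynomial $u_0$ rarely has a high score.}
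 The probability that $u_0$ is constant is $p^{-3}$.
 Condition on a non-constant $u_0$, and put $w_x=\overline{\psi(u_0(x))}$.
 Then $|w_x|\leq2$, and $\sum_x|w_x|^2\leq3p\rho$ since $u_0$ takes each value at most three times.
 Telescoping gives
 \[
  \Phi(x)-\beta^s=\sum_{j=1}^s\beta^{s-j}\Phi_{j-1}(x)\psi(u_j(x)).
 \]
 Thus $Z(\Phi,u_0)=M_1+\dots+M_s$, where
 \[
  M_j=\sum_{x\in\FF_p}\zeta_{j,x},\qquad\zeta_{j,x}=\re\big(\beta^{s-j}\Phi_{j-1}(x)\,w_x\,\psi(u_j(x))\big).
 \]
 Fix $j$ and condition on $u_1,\dots,u_{j-1}$.
 The variables $\zeta_{j,x}$ are then 4-wise independent, have mean 0, and are at most 4 in absolute value.
 Their variances add up to at most $v_j=3p\rho^2\beta^{2(s-j)}$.
 Note that
 \[
  \sum_{j=1}^sv_j\leq\frac{3p\rho^2}{1-\beta^2}=3p\rho
  \qquad\text{and}\qquad
  \frac{v_j}{b^2}\leq\frac{12\log^2p}{\gamma^2p}\leq12p^{-4/5}\log^2p.
 \]
 As $s\leq21p$, Lemma \ref{Lm:Tail} shows that
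 \[
  \Pr(M_j>b\text{ for some }j)=O(p^{-3/5}\log^4p),
 \]
 which is at most $p^{-1/2}$ for large $p$.

 The truncated variables $M_j'=\min\{M_j,b\}$ are handled by the usual exponential martingale method, as in \cite{Freedman}.
 We have $e^y\leq1+y+y^2$ for $y\leq1$, while $M_j'\leq M_j$ and $(M_j')^2\leq M_j^2$.
 Therefore
 \[
  \EE\big(e^{M_j'/b}\mid u_1,\dots,u_{j-1}\big)\leq1+v_j/b^2\leq e^{v_j/b^2}.
 \]
 By Markov's inequality and \eqref{Eq:Tau},
 \[
  \Pr\Big(\sum_jM_j'\geq\tau\Big)\leq\exp\Big(-\frac\tau b+\frac{3p\rho}{b^2}\Big)=\exp\Big(-\log p+\frac{3p\rho\log^2p}{\tau^2}\Big)\leq p^{-1/2}.
 \]
 Removing the conditioning on $u_0$, we conclude that
 \begin{equation}
  \label{Eq:False}
  \Pr\big(Z(\Phi,u_0)\geq\tau\big)\leq2p^{-1/2}+p^{-3}\leq3p^{-1/2}.
 \end{equation}

 \emph{Step 3: comparing entropies.}
 For $1\leq j\leq s$, the law of $(u_0,\Phi)$ is the product of the marginals of $(u_j,\Phi)$.
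 By (b), \eqref{Eq:True} and \eqref{Eq:False}, we have for large $p$ that
 \[
  I(u_j;\Phi)\geq\tfrac12\log(\sqrt p/3)-\log2\geq\tfrac15\log p.
 \]
 By (a), it follows that $H(\Phi)\geq\frac{21}5r\log p$, contradicting \eqref{Eq:Entropy}.
\end{proof}

\subsection{Degrees up to half the characteristic}

The next bound remains useful when $r$ is close to $p/2$.
Its last step is the classical estimate for the minimum of Craig's lattices \cite[Chapter 8, \S6]{CS}.
Quadratic residues were used in a related way for polynomials of small range sum in \cite{Somlai,KMNS}.

\begin{lm}
 \label{Lm:Legendre}
 If $F:\FF_p\to\ZZ$ has degree $r$ with $1\leq r<\frac{p-1}2$, then $\Var F\geq p-1-2r$.
\end{lm}

\begin{proof}
 Let $\chi$ be the Legendre symbol, and let $Q$ be the matrix $(\chi(x-y))_{x,y\in\FF_p}$.
 Its rows and columns sum to 0, and $QQ^\top=pI-J$, where $I$ and $J$ are the identity and all-one matrices.
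 Put $g=Q^\top F/p$.
 Since $\chi(z)\equiv z^{(p-1)/2}\pmod p$ and $r+\frac{p-1}2<p-1$, the vector $g$ is integral.
 Moreover,
 \[
  \sum_yg(y)=0,\qquad\sum_yg(y)^2=\Var F>0,\qquad Qg=F-\EE F.
 \]
 The last equation shows that $\sum_yg(y)(X-y)^{(p-1)/2}$ has degree $r$ over $\FF_p$.
 Hence $\sum_yg(y)y^j=0$ in $\FF_p$ for $0\leq j<m$, where $m=\frac{p-1}2-r$.

 The positive and negative parts of $g$ are disjoint multisets in $\FF_p$ of the same size $n\geq1$.
 If $n<m$, then their first $n$ power sums agree, and Newton's identities force them to be equal, which is impossible.
 So $\Var F\geq\sum_y|g(y)|=2n\geq2m$.
\end{proof}

\section{Sets inequidistributed from few directions in translation planes}
\label{Sec:Few}

We now combine Proposition \ref{Prop:Reduction} with the bounds of Section \ref{Sec:Sums}.

\bigskip

\noindent{\bf Theorem \ref{Thm:Gap}.}
{\it There is an absolute constant $c>0$ such that, if $4\leq k\leq cp/\log p$, then no point set in a translation plane of order $p^h$ has exactly $k$ inequidistributed directions.}

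\begin{proof}
 Choose $c$ so small that $Cc\leq e^{-2100}$ and that $cp/\log p\geq4$ implies $p>10^4$.
 Suppose that such a set exists.
 It is not a union of parallel lines, since those have at most one inequidistributed direction.
 Proposition \ref{Prop:Reduction} gives a function $F$ of degree $r$ with
 \begin{equation}
  \label{Eq:Small}
  1\leq r\leq k-2\qquad\text{and}\qquad\frac{\Var F}{p^2}\leq\frac1{4k}.
 \end{equation}

 First let $k\geq10$.
 Theorem \ref{Thm:Sums} (2) gives $\beta(F)\leq(Cc)^{1/(210r)}\leq e^{-10/k}$.
 By concavity, $1-e^{-10/k}\geq(1-e^{-1})10/k>6/k$.
 But \eqref{Eq:BetaVar} and \eqref{Eq:Small} give $1-\beta(F)\leq\pi^2/(2k)<5/k$, a contradiction.

 Now let $4\leq k\leq9$.
 Here Weil's bound suffices, as in \cite{GKS}.
 The distance $\|x\|$ from a real number $x$ to the nearest integer satisfies
 \[
  \|x\|^2=\frac1{12}+\sum_{n\geq1}\frac{(-1)^n\cos(2\pi nx)}{\pi^2n^2}.
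 \]
 Substitute $x=(F-\EE F)/p$ and take the mean.
 If $p\nmid n$, then $\beta(nF)\leq6/\sqrt p$ by \eqref{Eq:Weil}.
 The terms with $p\mid n$ contribute at most $1/(6p^2)$ in absolute value.
 Hence
 \[
  \frac{\Var F}{p^2}\geq\frac1{12}-\frac2{\sqrt p}>\frac1{16},
 \]
 contradicting \eqref{Eq:Small}.
\end{proof}

Corollary \ref{Crl:Class} follows.
Indeed, if the set is not a union of parallel lines, then $k\geq3$ by Proposition \ref{Prop:Reduction}, so $k=3$ by Theorem \ref{Thm:Gap}, and Theorem \ref{Thm:ACW} applies.

\bigskip

\noindent{\bf Theorem \ref{Thm:Sparse}.}
{\it Let $S$ be a point set of density $\alpha$ in a translation plane of order $p^h$, with exactly $k$ inequidistributed directions.
If $S$ is not a union of parallel lines, then $k(p+3-2k)\leq\alpha(1-\alpha)p^2$.
If moreover $\alpha\leq10^{-9}$, then $k\geq\frac{p+3}2-2\alpha p$.}

\begin{proof}
 Both claims are trivial if $2k\geq p+3$, so assume that $2k<p+3$.
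 Proposition \ref{Prop:Reduction} gives a function $F$ of degree $r$ with $1\leq r\leq k-2<\frac{p-1}2$.
 By Lemma \ref{Lm:Legendre},
 \begin{equation}
  \label{Eq:Quadratic}
  p+3-2k\leq p-1-2r\leq\Var F\leq\alpha(1-\alpha)p^2/k.
 \end{equation}
 This is the first claim.

 Now let $\alpha\leq10^{-9}$.
 If $k\leq10^{-7}p$, then Theorem \ref{Thm:Sums} (1) and \eqref{Eq:BetaVar} give $10^{-7}/k\leq1-\beta(F)\leq2\pi^2\alpha/k$, which is false.
 So $k>10^{-7}p$, and \eqref{Eq:Quadratic} yields $p+3-2k\leq p/100$.
 In particular, $k\geq p/4$.
 Using \eqref{Eq:Quadratic} once more, we find $p+3-2k\leq4\alpha p$.
\end{proof}

\begin{rmk}
 \label{Rmk:Sharp}
 By \cite[Proposition 4.3]{ACW}, the preimage of a point set of $\AG(2,p)$ under the coordinatewise trace map has the same inequidistributed directions in $\AG(2,p^h)$.
 For $p\geq5$, apply this to the graph of $x\mapsto x^{(p+1)/2}$.
 We obtain a set with $\alpha=1/p$ and $k=\frac{p+3}2\geq4$.
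 So the range in Theorem \ref{Thm:Gap} cannot reach $\frac{p+3}2$, and for $p\geq10^9$ the last bound in Theorem \ref{Thm:Sparse} is attained up to an additive constant 2.

 Whether Theorem \ref{Thm:Gap} holds for all $4\leq k\leq cp$ remains open.
 Since complementation preserves the inequidistributed directions, Theorem \ref{Thm:Sparse} settles this unless $10^{-9}<\alpha<1-10^{-9}$.
 In our proof, the logarithm comes from the second condition in \eqref{Eq:Assume}.
\end{rmk}

\section{Sets inequidistributed from three directions in arbitrary planes}
\label{Sec:Three}

In this section, $A_q$ is any affine plane of order $q$, and $D=\{(d_1),(d_2),(d_3)\}$.
A function on a parallel class is also viewed as a function on the points.
The following lemma replaces the translation group.
The underlying link between relations in a 3-net and characters of its loop goes back to Moorhouse \cite{Moorhouse}.

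\begin{lm}
 \label{Lm:Net}
 For $i=1,2,3$, let $g_i$ map the lines with direction $(d_i)$ to $\RR/\ZZ$.
 Suppose that $g_1+g_2+g_3$ is constant on the points.
 Then there is an $m\geq1$ such that the values of each $g_i$ form a coset of $\frac1m\ZZ/\ZZ$, and each value is taken on $q/m$ lines.
\end{lm}

\begin{proof}
 Let $a$ be the constant, let $T_i$ be the multiset of values of $g_i$, and let $G_i$ be the group generated by the differences of these values.
 A line $\ell$ with direction $(d_3)$ meets each line of the other two classes once, so $T_1=a-g_3(\ell)-T_2$.
 Varying $\ell$, we see that $T_1$ is invariant under translation by $G_3$.
 Hence $G_3$ is finite and contained in $G_1$.
 By symmetry, all $G_i$ equal the same finite group $\frac1m\ZZ/\ZZ$.
 Each $T_i$ lies in one coset of this group and is invariant under it.
\end{proof}

\noindent{\bf Theorem \ref{Thm:Three}.}
{\it A point set is inequidistributed from exactly the directions in $D$ if and only if, for some $m$-labelling $\lambda$ of $D$, it is the union of $L_\lambda$ and a possibly empty family of parallel lines disjoint from $L_\lambda$.}

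\begin{proof}
 Let $\lambda$ be an $m$-labelling, with restrictions $\lambda_1,\lambda_2,\lambda_3$ to the three classes.
 Then
 \[
  m\mu_{L_\lambda}=\lambda_1+\lambda_2+\lambda_3-(m-1).
 \]
 By Lemma \ref{Lm:Net}, applied to $\lambda_i/m$, each label occurs $q/m$ times in each class.
 Summing over a line, we find that a line with label $a$ meets $L_\lambda$ in $aq/m$ points, while a line with direction outside $D$ meets it in $q(m-1)/(2m)$ points.
 So $L_\lambda$ has the required directions, and the lines disjoint from it are those with label 0.
 Adding some of these from one class changes all intersection numbers in the other classes by the same amount.
 In their own class, the lines with label 0 contain 0 or $q$ points of the union, and those with label 1 contain $q/m$.
 Hence the inequidistributed directions do not change.

 Conversely, let $S$ be inequidistributed from exactly the directions in $D$.
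 We first remove full lines, as in \cite{ACW}.
 If $S$ contains a line $\ell$, then the direction of $\ell$ is in $D$, since $S$ is not the whole plane.
 Remove all lines contained in $S$ that have this direction.
 The remaining set contains no line.
 It is non-empty and misses $\ell$, so its inequidistributed directions are still those in $D$.
 It therefore suffices to show that $S=L_\lambda$ if $S$ contains no line.

 In that case $0\leq\delta_{d_i}<1$, and by \eqref{Eq:Identity},
 \[
  \delta_{d_1}+\delta_{d_2}+\delta_{d_3}=2\alpha+\mu_S.
 \]
 By Lemma \ref{Lm:Net}, we can write $\delta_{d_i}=\theta_i+\lambda_i/m$, where $0\leq\theta_i<1/m$ and $\lambda_i$ takes each of the values $0,\dots,m-1$ equally often.
 Here $m\geq2$, as $\delta_{d_i}$ is not constant.
 Taking means gives $\alpha=\theta_i+\frac{m-1}{2m}$, so the $\theta_i$ have a common value $\theta$.
 Substituting, we obtain
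 \[
  m\mu_S=m\theta+\lambda_1+\lambda_2+\lambda_3-(m-1).
 \]
 Thus $m\theta$ is an integer, and so $\theta=0$.
 This equation now says that $\lambda$ is an $m$-labelling and that $S=L_\lambda$.
\end{proof}

\begin{rmk}
 In $\AG(2,q)$, label the lines $X=t$, $Y=t$ and $X-Y=t$ by $-1-\Tr(t)$, $\Tr(t)$ and $\Tr(t)$, respectively.
 This is a $p$-labelling, and it gives the set $L$ of Theorem \ref{Thm:ACW}.
 In general, coordinatise the three parallel classes by a loop.
 Up to additive constants, an $m$-labelling is then a homomorphism from this loop onto $\ZZ/m\ZZ$.
 So $D$ is the set of inequidistributed directions of some point set if and only if the loop has a non-trivial cyclic quotient.
\end{rmk}

\end{document}
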